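\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Extensions of harmonic bundles on Sasakian manifolds]{Flat connections
and Higgs bundles over compact Sasakian manifolds: extensions in Coulomb gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and Kasuya showed that, over a compact quasi-regular Sasakian manifold,
the quasi-regular flat bundles form a category equivalent to that of the
quasi-regular basic Higgs bundles built by extensions from stable ones with
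vanishing basic Chern classes. We give a short proof. Starting from the
semi-simple correspondence, it needs a Poisson equation for sections and one
vanishing lemma, proved by integration by parts. It makes no use of
differential graded categories, formality or the $\partial\db$-lemma. The
equivalence obtained is an isomorphism of categories which changes neither the
underlying basic bundles nor the morphisms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{BK1}, Biswas and Kasuya carried the theorems of Corlette \cite{Cor}
and Simpson \cite{Si1,Si2} over to compact Sasakian manifolds: harmonic metrics
match the semi-simple flat bundles with the polystable basic Higgs bundles whose
basic Chern classes vanish. The main theorem of the sequel,
\cite[Theorem 5.7]{BK2}, dispenses with semi-simplicity when the manifold and
the bundles are quasi-regular. Polystable Higgs bundles are then replaced by
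iterated extensions of stable ones. Our aim is to give a short proof of that
theorem (see Theorem \ref{main}), and of its version for arbitrary compact
Sasakian manifolds, \cite[Theorem 5.6]{BK2} (see Theorem \ref{general}). As in
\cite{BK2}, the semi-simple correspondence is taken as known.

The smallest example shows what has to be done. On the trivial bundle of rank
two, take the flat connection $d+\alpha$, where
\[
\alpha=\begin{pmatrix}0&a\\0&0\end{pmatrix}
\]
and $a$ is a closed basic $1$-form. A change of splitting adds an exact form to
$a$, so we may suppose that $a$ is harmonic. Then $\partial_B\alpha=0$, and
subtracting $\partial_B$ from the connection leaves a Higgs structure
$\db_B+\alpha$, with Higgs field $\alpha^{1,0}$. In general, a flat bundle has
the form $D'+D''+\alpha$, where $D'$ and $D''$ are the operators of a direct sum
of harmonic bundles and $\alpha$ is strictly upper triangular. Now $\alpha$ need
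not be closed, but it can still be made co-closed for $D''$. We show that this
Coulomb condition forces $D'\alpha=0$, and that the same argument forces $D'f=0$
for every morphism $f$. The correspondence then consists of subtracting or
adding $D'$.

The proof in \cite{BK2} follows Simpson's proof in the K\"ahler case
\cite[Sections 2 and 3]{Si2}. There, Hodge theory for forms with values in
harmonic bundles gives a $\partial\db$-lemma, and hence formality. Formality
gives quasi-equivalences of differential graded categories, and these are shown
to pass to the completions under extensions. The earlier arguments closest to
ours are the direct constructions of Deng \cite{Den} and of Pan, Zhang and Zhang
\cite{PZZ} on K\"ahler manifolds. In the constructive approach, the extension
forms are corrected one after another by the $\partial\db$-lemma with
coefficients; compare the account in \cite[Section 1]{HZ}. For punctured curves,
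Tran \cite{Tr} has given a different argument, based on moduli spaces and twistor
modules.

We keep the induction along the filtration, but there is no obstruction to be
checked at any step, because the Coulomb condition can be imposed on any
triangular $\alpha$, integrable or not. Integrability is used only afterwards,
through the Bianchi identity. Consequently no Hodge decomposition for forms of
positive degree is needed, and the only equation to be solved is an ordinary
elliptic equation for sections (Lemma \ref{poisson}). A single vanishing
statement (Lemma \ref{vanish}) deals with both objects and morphisms, and the two
directions of the correspondence are treated together. It also shows that $D'$ is
independent of all choices, so the two functors are inverse to each other on the
nose.

The condition $D'\alpha=0$ is not new. It describes the objects in the completion
of Simpson's intermediate category \cite[Section 3]{Si2}, and it has a
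counterpart in the deformation theory of Goldman and Millson \cite{GM}. The gauge
condition is Kuranishi's \cite{Ku}. Lemma \ref{vanish} adapts the classical
observation that Hermite--Einstein connections are Yang--Mills. The language of
$\lambda$-connections is Deligne's (see \cite{Si3}), and the averaging of metrics
in the proof of Theorem \ref{main} is taken from \cite{BK2}.

\section{Preliminaries on basic bundles}

\subsection{Basic vector bundles}

Throughout, $M$ is a compact Sasakian manifold of dimension $2n+1$, with contact
form $\eta$ and Reeb field $\xi$; see \cite{BoG}. The flow of $\xi$ preserves the
Sasakian metric and the splitting $TM_{\C}=T^{1,0}\oplus T^{0,1}\oplus\C\xi$. The
local leaf spaces of the flow are K\"ahler manifolds with K\"ahler form $d\eta$.
A form is \emph{basic} if it is locally pulled back from these leaf spaces. On
basic forms we have $d=\partial_B+\db_B$.

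A \emph{basic vector bundle} is a smooth complex vector bundle $E$ with an atlas
of local frames, called basic frames, whose transition matrices are basic. An
$E$-valued form or a Hermitian metric is basic if its coefficients in these
frames are basic. A sub-bundle is basic if it is locally spanned by basic
sections. We write $A^k_B(M,E)$ for the space of basic $E$-valued $k$-forms. The
flow of $\xi$ lifts to a flow $\Phi_t$ on $E$ which preserves the basic frames. A
section, a metric or a sub-bundle is basic exactly when it is $\Phi$-invariant.

\begin{definition}[\cite{BK2}]
The manifold $M$ is \emph{quasi-regular} if all orbits of $\xi$ are closed. In
that case the flow has a least period $r>0$ \cite{Wa}. A basic bundle $E$ is then
called \emph{quasi-regular} if $\Phi_{mr}={\rm Id}_E$ for some integer $m\ge1$,
and \emph{regular} if $\Phi_r={\rm Id}_E$.
\end{definition}

\subsection{Flat bundles and basic Higgs bundles}

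Let $\lambda\in\{0,1\}$. A \emph{flat $\lambda$-connection} on a basic bundle $E$
is an operator $\delta$ on local basic $E$-valued forms such that $\delta^2=0$
and, in each basic frame,
\[
\delta=\db_B+\lambda\partial_B+A
\]
for a matrix $A$ of basic $1$-forms. For fixed $\lambda$, the difference of two
such operators lies in $A^1_B(M,\End E)$. A \emph{morphism} is a basic bundle map
which commutes with the operators.

For $\lambda=1$ this is the category of flat bundles on $M$, a flat bundle being
basic through its parallel frames. For $\lambda=0$, decompose
$\delta=\db_E+\theta$ into its parts of types $(0,1)$ and $(1,0)$. Then
$\delta^2=0$ means that
\[
\db_E^{\,2}=0,\qquad \db_E\theta=0,\qquad \theta\wedge\theta=0 .
\]
The first equation makes $E$ holomorphic on the local leaf spaces
\cite[Chapter I, Proposition 3.7]{Ko}. So we obtain the category of \emph{basic
Higgs bundles}, the b-Higgs bundles of \cite{BK2}. The Higgs sub-bundles are the
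$\delta$-invariant basic sub-bundles.

A basic Higgs bundle is \emph{stable} if it has a basic Hermitian metric and
every non-zero proper saturated $\theta$-invariant coherent subsheaf of its sheaf
of basic holomorphic sections has smaller slope. This notion will enter only
through Theorem \ref{ss}. Basic Chern classes $c_{i,B}$ are defined by applying
the Chern--Weil construction to connections with basic matrices in basic frames.
We shall consider the condition
\begin{equation}\label{chern}
c_{1,B}(E)=0,\qquad \int_M c_{2,B}(E)\wedge(d\eta)^{n-2}\wedge\eta=0,
\end{equation}
whose second part is void if $n=1$.

\begin{definition}
A basic Higgs bundle $E$ is \emph{admissible} if it has a filtration
\[
0=E_0\subset E_1\subset\cdots\subset E_\ell=E
\]
by Higgs sub-bundles such that each $E_i/E_{i-1}$, with the induced Higgs field,
is stable and satisfies \eqref{chern}.
\end{definition}

\section{Harmonic bundles on Sasakian manifolds}

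\subsection{Harmonic metrics}

Let $(H,\,D''=\db_H+\theta)$ be a basic Higgs bundle with a basic Hermitian
metric $h$. Let $\nabla=\partial_h+\db_H$ be the Chern connection, let
$\overline\theta$ be the adjoint of $\theta$, and put
$D'=\partial_h+\overline\theta$. We call $H$ a \emph{harmonic bundle} if the
connection $D=D'+D''$ is flat. In that case
\begin{equation}\label{anti}
(D')^2=(D'')^2=D'D''+D''D'=0 .
\end{equation}
Direct sums and tensor products of harmonic bundles are harmonic, and so is
$\Hom(H,K)$ when $H$ and $K$ are. On $\Hom(H,K)$ the operators $D'$ and $D''$ act
by graded commutators, so they obey the Leibniz rule for composition.

The following is the semi-simple correspondence.

\begin{theorem}[{\cite{Cor}; \cite[Theorems 1.1 and 4.2, Section 7]{BK1}}]
\label{ss}
Let $M$ be a compact Sasakian manifold.
\begin{enumerate}
\item Every irreducible flat bundle is of the form $(H,D)$ for a harmonic bundle
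$H$, and the Higgs bundle $(H,D'')$ is then stable and satisfies \eqref{chern}.
\item Every stable basic Higgs bundle satisfying \eqref{chern} is of the form
$(H,D'')$ for a harmonic bundle $H$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{BK1} is phrased as an equivalence between semi-simple flat
bundles and polystable Higgs bundles with $c_{1,B}=c_{2,B}=0$. It matches the
indecomposable objects, which gives the stability in (1). As for (2), a stable
Higgs bundle satisfying \eqref{chern} is projectively flat by
\cite[Corollary 1.3]{BK1}. Its class $c_{2,B}$ is therefore a multiple of
$c_{1,B}^2$, and so vanishes.
\end{remark}

\subsection{K\"ahler identities}

Let $H$ be a harmonic bundle. Denote by $\langle\,,\rangle$ the $L^2$ product of
$H$-valued forms on $M$, and by $\Lambda$ the pointwise adjoint of $d\eta\wedge$
on basic forms. Over a local leaf space, $H$ is a harmonic bundle on a K\"ahler
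manifold. There Simpson's first order identities \cite[Section 3]{Si1} give the
formal adjoints
\begin{equation}\label{kahler}
(D')^*=\sqrt{-1}\,[\Lambda,D''],\qquad (D'')^*=-\sqrt{-1}\,[\Lambda,D'] .
\end{equation}
These are also the adjoints on $A^*_B(M,H)$ for $\langle\,,\rangle$. Indeed, the
term left over in an integration by parts is $\int_M\eta\wedge d\tau$ for a basic
$(2n-1)$-form $\tau$. It equals $\int_M d\eta\wedge\tau$, which is zero because
basic forms of degree $2n+1$ vanish.

\begin{lemma}\label{poisson}
For every $\gamma\in A^1_B(M,H)$ there is a $u\in A^0_B(M,H)$ such that
\[
\Lambda D'(\gamma+D''u)=0 .
\]
\end{lemma}

\begin{proof}
Extend $D''$ to all smooth sections by $Ps=\pi(\nabla s)+\theta s$, where $\pi$
discards the component of a $1$-form along $T^{1,0}$ and keeps those along
$T^{0,1}$ and $\xi$. A real covector killed by $\pi$ is zero, so $P^*P$ is
elliptic on $M$. Since $P^*\gamma$ is orthogonal to $\ker P=\ker P^*P$, the
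equation $P^*(\gamma+Pu)=0$ has a unique smooth solution $u$ orthogonal to
$\ker P$. The flow $\Phi$ preserves $P$, $\gamma$ and the $L^2$ products, so it
fixes $u$. Thus $u$ is basic, and $\langle\gamma+D''u,\,D''v\rangle=0$ for every
basic section $v$. By \eqref{kahler}, the basic section
$\Lambda D'(\gamma+D''u)$ is orthogonal to every such $v$, and hence is zero.
\end{proof}

\begin{lemma}\label{vanish}
Let $V=\bigoplus_k V^k$ be a finite direct sum of harmonic bundles, indexed by
integers. Let $N$ be a linear map on $A^*_B(M,V)$ which, for each $k$, sends
forms with values in $V^k$ to forms with values in $\bigoplus_{j>k}V^j$. If
$\gamma\in A^*_B(M,V)$ and $F=D'\gamma$ satisfies
\[
\Lambda F=0,\qquad D''F=N(F),
\]
then $F=0$.
\end{lemma}

\begin{proof}
Otherwise let $F_k=D'\gamma_k$ be the non-zero component of $F$ with the least
index. The $V^k$-components of the two equations read $\Lambda F_k=0$ and
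$D''F_k=0$. By \eqref{kahler},
\[
\|F_k\|^2=\langle\gamma_k,\,(D')^*F_k\rangle
=\langle\gamma_k,\,\sqrt{-1}\,[\Lambda,D'']F_k\rangle=0,
\]
a contradiction.
\end{proof}

\section{Flat bundles and extensions of stable Higgs bundles}

\subsection{Normal forms}

Fix $\lambda\in\{0,1\}$. Every harmonic bundle carries the flat
$\lambda$-connection $D_\lambda=D''+\lambda D'$, and \eqref{anti} gives
\begin{equation}\label{comm}
D'D_\lambda=D'D''=-D''D' .
\end{equation}
For direct sums $H=\bigoplus_{j=1}^{\ell}H_j$ and $K=\bigoplus_{i=1}^{\ell'}K_i$
of harmonic bundles, we give the summand $\Hom(H_j,K_i)$ of $\Hom(H,K)$ the
\emph{weight} $j-i$. The part of $\Hom(H,K)$ of any given weight is a harmonic
bundle, and weights add under composition.

\begin{definition}
Let $\delta$ be a flat $\lambda$-connection on $E$. A \emph{normal form} of
$(E,\delta)$ is an identification of the basic bundle $E$ with a direct sum
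$H=H_1\oplus\cdots\oplus H_\ell$ of harmonic bundles, such that the form
$\alpha=\delta-D_\lambda\in A^1_B(M,\End H)$ has only components of positive
weight and satisfies $D'\alpha=0$.
\end{definition}

\begin{proposition}\label{exist}
Let $\delta$ be a flat $\lambda$-connection on a basic bundle $E$ which has a
basic Hermitian metric. Let $0=E_0\subset\cdots\subset E_\ell=E$ be
$\delta$-invariant basic sub-bundles such that each quotient
$(E_i/E_{i-1},\delta)$ is $(H_i,D_\lambda)$ for a harmonic bundle $H_i$. Then
$(E,\delta)$ has a normal form with summands $H_1,\dots,H_\ell$.
\end{proposition}

\begin{proof}
The orthogonal complement of $E_{i-1}$ in $E_i$ is $\Phi$-invariant, hence basic.
These complements identify $E$ with $H=\bigoplus H_i$, in such a way that
$\delta=D_\lambda+\alpha$ and $\alpha=\alpha_1+\cdots+\alpha_{\ell-1}$, with
$\alpha_k$ of weight $k$.

Let $u$ be a basic section of $\End H$ of weight $k\ge1$. Composing the
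identification with the automorphism $1+u$ of $H$ replaces $\alpha$ by
\[
(1+u)^{-1}\bigl(D_\lambda u+\alpha(1+u)\bigr)
=\alpha+D_\lambda u+(\text{terms of weight}>k).
\]
This does not alter $\alpha_1,\dots,\alpha_{k-1}$. By Lemma \ref{poisson} and
\eqref{comm}, we can choose $u$ so that $\Lambda D'(\alpha_k+D_\lambda u)=0$.
Doing this for $k=1,\dots,\ell-1$ in turn, we arrive at $\Lambda D'\alpha=0$.

Now put $F=D'\alpha$. The equation $\delta^2=0$ says that
\begin{equation}\label{mc}
D_\lambda\alpha+\alpha\wedge\alpha=0 .
\end{equation}
Applying $D'$ and using \eqref{comm}, we get the Bianchi identity
\[
D''F=F\wedge\alpha-\alpha\wedge F .
\]
Multiplication by $\alpha$ raises weights, so $F=0$ by Lemma \ref{vanish}.
\end{proof}

\begin{proposition}\label{morph}
Let $(H,D_\lambda+\alpha)$ and $(K,D_\lambda+\beta)$ be normal forms. Then every
morphism $f$ from the first to the second commutes with $D'$.
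\end{proposition}

\begin{proof}
We have $D_\lambda f+\beta f-f\alpha=0$ in $A^1_B(M,\Hom(H,K))$. Apply $D'$ and
put $F=D'f$. Since $D'\alpha=0$ and $D'\beta=0$, we get
\[
D''F=-\beta\wedge F-F\wedge\alpha .
\]
Multiplication by $\alpha$ or $\beta$ raises weights, and $\Lambda F=0$ because
$F$ is a $1$-form. So $F=0$ by Lemma \ref{vanish}.
\end{proof}

Note that $f$ was not assumed to respect any filtration.

\subsection{The correspondence}

\begin{theorem}\label{general}
Over any compact Sasakian manifold, the following two categories are isomorphic:
\begin{itemize}
\item the category $\mathcal C_1$ of flat bundles which have a basic Hermitian
metric;
\item the category $\mathcal C_0$ of admissible basic Higgs bundles which have a
basic Hermitian metric.
\end{itemize}
The isomorphism is the identity on the underlying basic bundles and on morphisms,
and it takes $(H,D)$ to $(H,D'')$ for every harmonic bundle $H$.
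\end{theorem}

\begin{proof}
Let $(E,\delta)$ be an object of $\mathcal C_\lambda$. If $\lambda=1$, choose a
filtration by flat sub-bundles with irreducible quotients. If $\lambda=0$, choose
a filtration as in the definition of admissibility. By Theorem \ref{ss} and
Proposition \ref{exist}, there is a normal form
\[
E=H_1\oplus\cdots\oplus H_\ell,\qquad \delta=D_\lambda+\alpha,
\]
in which every $(H_i,D'')$ is stable and satisfies \eqref{chern}. Apply
Proposition \ref{morph} to the identity of $E$, using one normal form on the
source and another on the target. This shows that all normal forms of
$(E,\delta)$ define the same operator $D'$ on $E$. Hence, with $\mu=1-\lambda$,
the operator
\[
\widehat\delta=\delta+(\mu-\lambda)D'=D_\mu+\alpha
\]
depends only on $(E,\delta)$. Since $D'\alpha=0$, equation \eqref{mc} gives
\[
\widehat\delta^{\,2}=D_\mu\alpha+\alpha\wedge\alpha
=D_\lambda\alpha+\alpha\wedge\alpha=0 .
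\]
So $\widehat\delta$ is a flat $\mu$-connection on the same basic bundle. The
sub-bundles $H_1\oplus\cdots\oplus H_i$ are $\widehat\delta$-invariant, with
successive quotients $(H_i,D_\mu)$. Thus $(E,\widehat\delta)$ is admissible when
$\mu=0$, and in either case it is an object of $\mathcal C_\mu$.

A morphism in $\mathcal C_\lambda$ commutes with the operators $\delta$, and by
Proposition \ref{morph} with the operators $D'$. It therefore commutes with the
operators $\widehat\delta$. We have defined functors
$\mathcal C_1\to\mathcal C_0$ and $\mathcal C_0\to\mathcal C_1$ which change
neither basic bundles nor morphisms. The chosen normal form of $(E,\delta)$ is
also a normal form of $(E,\widehat\delta)$, so one functor subtracts the very
operator $D'$ that the other adds. Hence they are inverse to each other. For the
last assertion, use the normal form with $\ell=1$ and $\alpha=0$.
\end{proof}

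\begin{remark}
The correspondence commutes with tensor products. Indeed, given normal forms
$(H,D_\lambda+\alpha)$ and $(K,D_\lambda+\beta)$, the summands
$\bigoplus_{i+j=k}H_j\otimes K_i$ and the form $\alpha\otimes1+1\otimes\beta$
give a normal form of the tensor product, for both values of $\lambda$.
\end{remark}

\subsection{Quasi-regular bundles}

We can now deduce \cite[Theorem 5.7]{BK2}.

\begin{theorem}\label{main}
Over a compact quasi-regular Sasakian manifold $M$, the following two categories
are isomorphic, and in particular equivalent:
\begin{itemize}
\item the flat bundles whose underlying basic bundle is quasi-regular;
\item the quasi-regular basic Higgs bundles $(E,\theta)$ having a filtration
\[
0=E_0\subset E_1\subset\cdots\subset E_\ell=E
\]
by Higgs sub-bundles such that, for $1\le i\le\ell$, the quotient
$(E_i/E_{i-1},\theta)$ is stable and
\[
c_{1,B}(E_i/E_{i-1})=0,\qquad
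\int_M c_{2,B}(E_i/E_{i-1})\wedge(d\eta)^{n-2}\wedge\eta=0 .
\]
\end{itemize}
The isomorphism restricts to one between the regular objects on the two sides.
\end{theorem}

\begin{proof}
Suppose that $\Phi_{mr}={\rm Id}_E$, and let $h$ be any Hermitian metric on $E$.
Then the metric $\int_0^{mr}\Phi_t^*h\,dt$ is $\Phi$-invariant, hence basic. So
the two categories are the full subcategories of $\mathcal C_1$ and
$\mathcal C_0$ on which the underlying basic bundle is quasi-regular. The
isomorphism of Theorem \ref{general} does not change this bundle, and therefore
preserves both quasi-regularity and regularity.
\end{proof}

\end{document}
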